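\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\OC}{\mathcal{OC}}
\newcommand{\Hur}{\overline{\mathcal H}}
\newcommand{\Fock}{\mathbb F}
\newcommand{\Sk}{\mathfrak S_\kappa}
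\newcommand{\hh}{\llbracket\hbar\rrbracket}
\newcommand{\p}{\mathsf p}
\newcommand{\pr}{\operatorname{pr}}

\title[Generation and the open-closed isomorphism for multiple particles]{Generation and the open-closed isomorphism for multiple particles in Weinstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53D37; Secondary 53D40.}

\begin{document}

\begin{abstract}
Let $M$ be a Weinstein domain of dimension at least four with $c_1(M)=0$, and let $\W_\kappa(M)$ be its wrapped higher-dimensional Heegaard Floer category, whose objects are $\kappa$-tuples of disjoint Lagrangians. We show that tuples of cocores generate $\W_\kappa(M)$ $\hbar$-adically. For a cotangent bundle, one tuple of fibers split-generates in the ordinary sense, as conjectured by Krutowski and Yuan.

We then construct an open-closed map which counts branched covers of a punctured disk, of arbitrary genus. It identifies the Hochschild homology of $\W_\kappa(M)$ with a direct summand of the Heegaard Floer symplectic cohomology of $M$, and the complementary summand is explicit and undeformed. We also show that the first differential due to branched covers is the commutator of the BV operator with the cut-and-join operator.
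\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The symplectic cohomology of a Weinstein manifold is tied to its Lagrangians by two theorems: the cocores generate the wrapped Fukaya category, and the open-closed map from the Hochschild homology of that category is an isomorphism. They grew out of the work of Abouzaid \cite{Ab10,Ab11} and were established in \cite{Ga13,CDGG24,GPS24}. In this paper we prove their analogues for any number $\kappa\ge1$ of identical particles.

Let $M$ be a Weinstein domain of dimension $2n\geq4$ with $c_1(M)=0$. On the open string side, Colin, Honda and Tian \cite{CHT20} introduced \emph{higher-dimensional Heegaard Floer homology} (HDHF), following the cylindrical point of view of Lipshitz \cite{Li06}. Its wrapped version \cite{HTY22} is a category $\W_\kappa(M)$ whose objects are $\kappa$-tuples of disjoint Lagrangians. The operations count maps from $\kappa$-sheeted branched covers of a disk, and a variable $\hbar$ of degree $2-n$ records the number of branch points. On the closed string side, Krutowski and Yuan \cite{KY23} used branched covers of a cylinder to define \emph{Heegaard Floer symplectic cohomology} (HFSH), and proved a version of Viterbo's theorem for it. They conjectured that a tuple of fibers split-generates $\W_\kappa(T^*Q)$, and asked how HFSH is related to the Hochschild homology of $\W_\kappa$ \cite[Conjecture 1.4, Question 1.5]{KY23}.

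Our first result proves the conjecture and extends it to Weinstein domains. An \emph{$\hbar$-adic twisted complex} is a finite twisted complex whose differential is only required to be triangular modulo $\hbar$.

\begin{theorem}[Theorems \ref{thm-adic} and \ref{thm-split}]\label{thm-A}
Every object of $\W_\kappa(M)$ is isomorphic to an $\hbar$-adic twisted complex of $\kappa$-tuples of disjoint copies of cocores. If the wrapped Floer cohomology between cocores vanishes in positive degrees, these tuples split-generate $\W_\kappa(M)$ in the ordinary sense. In particular, for a closed connected oriented manifold $Q$ of dimension at least two, any $\kappa$-tuple of disjoint cotangent fibers split-generates $\W_\kappa(T^*Q)$.
\end{theorem}

There are two versions of HFSH in \cite{KY23}, and we treat them together. Let $\Sigma\subset\Sk$ be a set of permutations which meets every conjugacy class. We write $SH^*_{\kappa,\Sigma}(M)$ for the theory generated by tuples of orbits with monodromy in $\Sigma$. It is the \emph{unsymmetrized} version when $\Sigma=\Sk$, and the \emph{partially symmetrized} version when $\Sigma$ has one element in each class.

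Consider the free supercommutative algebra on symbols $\p_k(a)$, where $k\geq1$ and the symbol is linear in $a\in SH^*(M)$. The symbol $\p_k(a)$ has weight $k$, degree $|a|+(k-1)n$, and the parity of $a$. Let $\Fock_\kappa$ be the part of weight $\kappa$. Sending the factor $a$ attached to a cycle $c$ to $\p_{|c|}(a)$ and multiplying gives a surjection
\begin{equation}\label{eq-pr}
\pr\colon\bigoplus_{\sigma\in\Sigma}\ \bigotimes_{\text{cycles }c\text{ of }\sigma}SH^{*-(|c|-1)n}(M)\longrightarrow\Fock_\kappa .
\end{equation}
We denote its kernel by $\N_\Sigma$.

\begin{theorem}[Theorem \ref{thm-iso}]\label{thm-B}
The open-closed map $\OC$ is split injective, and there is an isomorphism of graded $\Q[\hbar]$-modules
\[
SH^*_{\kappa,\Sigma}(M)\cong HH_{*-\kappa n}(\W_\kappa(M))\oplus\N_\Sigma\hh ,
\]
whose restriction to the first summand on the right is $\OC$.
\end{theorem}

Here Hochschild homology is graded cohomologically and completed with respect to $\hbar$. Thus all the information which branched curves contribute to HFSH is contained in the category. The theorem also gives the algebraic relation between the two versions of HFSH that was anticipated in \cite{KY23}; see Corollary \ref{cor-versions}.

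Modulo $\hbar$, the Hochschild homology is $\Fock_\kappa$. We determine the first correction.

\begin{theorem}[Theorem \ref{thm-d1} and Corollary \ref{cor-torsion}]\label{thm-C}
The differential of order $\hbar$ on $\Fock_\kappa$ is $\pm[\Delta_\kappa,\mathsf C]$, where $\Delta_\kappa$ is induced by the BV operator $\Delta$ of $SH^*(M)$ and $\mathsf C$ is the cut-and-join operator. If $\kappa\geq2$ and $\Delta\neq0$, then HFSH has $\hbar$-torsion and $\W_\kappa(M)$ is a nontrivial deformation of its reduction modulo $\hbar$. This holds for the cotangent bundle of every closed simply connected spin manifold of dimension at least two.
\end{theorem}

As in \cite{HTY22,HKTY25,KY23}, the comparison ultimately takes place at $\hbar=0$. Three obstacles have to be removed on the way. First, twisted complexes need not deform, so generation modulo $\hbar$ does not formally imply generation. Second, $\OC$ is not surjective even modulo $\hbar$, and we must produce the complementary summand geometrically. Third, the open and closed theories have to be regularized together. We do this by perturbing the equation on ghost components. Such perturbations destroy the maximum principle, which we replace by an elliptic estimate in the spirit of Abbondandolo and Schwarz \cite{AS06}. Remark \ref{rmk-conventions} compares our conventions with those of \cite{KY23}.

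We indicate the closest earlier work. The endomorphism algebra of a tuple of fibers was identified with a Hecke algebra for surfaces of positive genus in \cite{HTY22}, and with a Morse-theoretic algebra in all dimensions in \cite{HKTY25}. Orbifold approaches to related invariants appear in \cite{MSS25,HKTY26}. An open-closed isomorphism for a different deformation of the wrapped category, the one defined by a divisor, appears in \cite{PS26}. Our computation at $\hbar=0$ is a Floer-theoretic counterpart of the decomposition theorem for the Hochschild homology of symmetric powers of dg categories \cite{ABL25,No25}. The operator $\mathsf C$ is familiar from Hilbert schemes and symmetric products \cite{Le99,QW01}.

The following is left open.

\begin{question}
Do tuples of cocores split-generate $\W_\kappa(M)$ in the ordinary sense for every Weinstein domain $M$?
\end{question}

\noindent{\bf Structure of the paper.}
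In Section \ref{section-floer} we define $\W_\kappa(M)$, HFSH and the open-closed map. Section \ref{section-unbranched} analyzes the contribution of unbranched covers. In Section \ref{section-generation} we prove Theorem \ref{thm-A}, and in Section \ref{section-iso} we prove Theorems \ref{thm-B} and \ref{thm-C}.

\section{The Floer complexes}\label{section-floer}

We work over $\Q$. We use without further comment the standard Fredholm theory for Floer's equation, Gromov--Floer compactness for curves confined to a compact set, and gluing at nondegenerate ends; see \cite{Se08}.

\subsection{The Weinstein manifold}

Let $(M,\lambda)$ be a Weinstein domain of dimension $2n\ge4$, with completion $\hat M$, symplectic form $\omega=d\lambda$ and radial coordinate $r$. We write $\psi^w$ for the Liouville flow at time $\log w$, and we fix a complex volume form.

Let $\mathbb L$ be a finite set of exact graded spin Lagrangians which are cylindrical at infinity. Fix a Hamiltonian $H\geq0$, equal to $r^2$ outside a compact set, whose chords between members of $\mathbb L$ are nondegenerate. Our convention is $\omega(\cdot,X_H)=dH$. Almost complex structures are $\omega$-compatible and of \emph{contact type}, meaning that $\lambda\circ J=dr$ outside a compact set. We fix one of them, $J^0$, which is Liouville invariant at infinity. Let $\A$ be the wrapped Fukaya category with objects $\mathbb L$ and morphism complexes $CW^*(L,L')$, defined as in \cite{Ab10}.

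\begin{theorem}[{\cite[Theorems 1.1 and 1.4]{CDGG24}; see also \cite{Ga13,GPS24}}]\label{thm-one}
Suppose that $\mathbb L$ contains the cocores of the critical handles of $M$.
\begin{enumerate}
\item Every object of $\A$ is isomorphic to a twisted complex of cocores.
\item The open-closed map $HH_{*-n}(\A)\to SH^*(M)$ is an isomorphism.
\end{enumerate}
\end{theorem}

A cocore is a Lagrangian plane. The graphs of small multiples of the differential of a linear function on it are pairwise disjoint, cylindrical at infinity, and isomorphic to it in the wrapped category. We assume that $\mathbb L$ contains sets $\mathbb G_1,\dots,\mathbb G_\kappa$, each consisting of one such copy of every cocore, with all the copies disjoint. Put $\mathbb G=\mathbb G_1\times\dots\times\mathbb G_\kappa$. If $\hat M=T^*Q$ with $Q$ connected, we take $\mathbb G_i=\{T^*_{q_i}Q\}$ for arbitrary distinct points $q_i$. Apart from this, $\mathbb L$ is arbitrary.

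\subsection{Tuples of Hamiltonian chords and orbits}

Our complexes have an integer \emph{degree} and also a \emph{parity} in $\Z/2$. Signs are computed from parities, and $\hbar$ is even of degree $2-n$. When $n$ is even, the parity is the degree modulo $2$. When $n$ is odd the two are independent, and twisted complexes may involve shifts of both.

An \emph{object} is an ordered tuple $\bm L=(L_1,\dots,L_\kappa)$ of pairwise disjoint members of $\mathbb L$. We set
\begin{equation}\label{eq-CW}
CW^*(\bm L,\bm L')=\bigoplus_{\rho\in\Sk}\ell_\rho\otimes\bigotimes_{i=1}^\kappa CW^*(L_i,L'_{\rho(i)}).
\end{equation}
Here $\ell_\rho$ is a line of degree $0$, which is odd exactly when both $n$ and $\rho$ are odd. It is described in Section \ref{section-orient}.

Let $\mathscr S$ be the space of functions on $\hat M$ which decay, together with all derivatives, faster than any power of $r$. For each cycle $c$ of each $\sigma\in\Sigma$, including the cycles of length one, choose $F_c\colon\R/|c|\Z\to\mathscr S$. We require that the $|c|$-periodic orbits of $H+F_c$ be nondegenerate and that the Floer cylinders for $J^0$ be regular, which holds generically \cite{FHS95}. Let $CF^*(c)$ be the Floer complex. Liouville rescaling and continuation identify its cohomology with $SH^*(M)$. We set
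\[
V_\Sigma=\bigoplus_{\sigma\in\Sigma}\ \bigotimes_{\text{cycles }c\text{ of }\sigma}CF^{*-(|c|-1)n}(c),
\]
where the shifts change the degree but not the parity. We denote the tensor product differential by $d_0$. Its cohomology is the source of \eqref{eq-pr}.

For a graded vector space $V$, let $V\hh$ be the graded space with $V\hh^i=\prod_{j\geq0}V^{i+j(n-2)}\hbar^j$.

\begin{lemma}\label{lemma-complete}
Let $C=(V\hh,d_0+\hbar d_1+\cdots)$ be a complex, and suppose $H^i(V,d_0)=0$ for all $i>m$. Then $H^i(C)=0$ for all $i>m$, and $H^m(C)\to H^m(V,d_0)$ is onto. In particular, a chain map $\sum\hbar^jf_j$ between complexes of this form is a quasi-isomorphism if $f_0$ is.
\end{lemma}

\begin{proof}
Since $n\geq2$, the leading coefficient of a cocycle of degree greater than $m$ is a $d_0$-cocycle of degree greater than $m$. It is therefore exact, and it can be removed by subtracting a coboundary. Iterating gives the first claim. The same procedure, applied to the coboundary of a lift of a class in $H^m(V,d_0)$, corrects the lift to a cocycle. For the last claim, apply the first to the cone.
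\end{proof}

\subsection{Hurwitz type spaces}

A \emph{base surface} $B$ is a surface of one of the following types, together with $b\geq0$ distinct ordered interior points.
\begin{enumerate}
\item[(O)] A disk with $d\geq1$ boundary inputs and one boundary output.
\item[(OC)] The unit disk with $d\geq1$ boundary inputs, the last of them at $1$, and an output at $0$ whose asymptotic marker points to $1$.
\item[(C)] The cylinder $\R_s\times\R_t/\Z$ up to translation in $s$, with input at $+\infty$, output at $-\infty$, and markers at $t=0$.
\end{enumerate}
We exclude for now the unstable cases, which are (O) with $(d,b)=(1,0)$ and (C) with $b=0$. The moduli spaces have dimensions $2b+d-2$, $2b+d-1$ and $2b-1$, and we compactify them by stable nodal surfaces.

A node is a \emph{Floer node} if it separates the output from some input, and a \emph{bubble node} otherwise. The part cut off by a bubble node is a \emph{sphere bubble} or a \emph{disk bubble}, according as the node is in the interior or on the boundary. At an interior Floer node we retain an identification of the two circles of tangent directions, as in \cite[Section 2.4]{KY23}. We obtain compact manifolds with corners. A codimension one face corresponds to one Floer node or one disk bubble, while sphere bubbles occur in codimension two. The thin region that replaces a node in a nearby surface is called a \emph{neck}.

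The \emph{Hurwitz space} $\Hur$ parametrizes admissible covers $\pi\colon S\to B$ of degree $\kappa$. They are simply branched over each of the $b$ points, and are otherwise ramified only over interior nodes and interior punctures. They carry the following labels.
\begin{itemize}
\item Each boundary arc of $B$ is assigned an object $\bm L$, and its $\kappa$ lifts are labeled bijectively by $L_1,\dots,L_\kappa$.
\item At an interior puncture, the $\kappa$ lifts of the marker are numbered so that the monodromy $\sigma$ lies in $\Sigma$.
\end{itemize}
We write $m_\sigma$ for the number of such numberings of a given end. It equals $\kappa!$ in the unsymmetrized version, and the order of the centralizer of $\sigma$ in the partially symmetrized one.

We use the normalization of the space of admissible covers \cite{ACV03}, so that $\Hur$ is a compact orbifold with corners. Away from the sphere bubbles it is a manifold and a finite covering of the moduli space of bases, because the labels leave no automorphisms. A face with a boundary Floer node is a product of two smaller Hurwitz spaces. A face with an interior Floer node is the image of such a product under the $m_\sigma$-to-one map which forgets the numbering at the node.

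\subsection{Floer data}\label{section-data}

The flow $\psi^w$ acts on Hamiltonians, almost complex structures and Lagrangians by
\[
(K,J,L)\longmapsto(w^{-1}K\circ\psi^w,\ (\psi^w)^*J,\ (\psi^w)^{-1}L).
\]
This \emph{rescaling} identifies the corresponding spaces of solutions. On the base surfaces we choose Hamiltonian-valued one-forms $K_B$, domain-dependent almost complex structures $J$, and functions $w\colon\partial B\to(0,\infty)$, with the following properties.
\begin{enumerate}[(FD1)]
\item We have $K_B=H\alpha+K_B^c$, where $d\alpha\leq0$, the term $K^c_B$ has compact support in $\hat M$, and both terms vanish on $T\partial B$. The boundary condition with label $L$ is $\psi^{w(z)}L$ at the point $z$.
\item On a strip-like end or Floer neck, the datum is a rescaling of the one defining $CW^*$. On a cylindrical end or Floer neck it is $(H\,dt,J^0)$.
\item\label{FD3} On the bubbles and near the bubble nodes, $K_B=0$, the function $w$ is constant, and $J$ is constant and agrees with $J^0$ at infinity.
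\item On a face with a Floer node, the datum agrees up to rescaling with the data already chosen on the components. Near the face it agrees with the glued datum to infinite order.
\end{enumerate}
Such data are constructed by induction as in \cite{Ab10}. Once the weights of the ends are fixed, the space of choices is contractible. The additional condition \ref{FD3} can be met because a form that is closed near a point can be made to vanish there by adding an exact form.

On a cover we use the pullbacks of $J$ and $w$, and the one-form $K=\pi^*K_B+K'$. Here $K'$ is a multivalued one-form with values in $\mathscr S$. It is a sum of terms of two kinds, each of which has finitely many weighted alternatives.
\begin{enumerate}[(T1)]
\item On the cylindrical end corresponding to a cycle $c$ we add $F_c\,dt$, cut off where the end begins. On a long cylindrical Floer neck we add the result of gluing two such terms. This depends on a numbering of the neck, and each of the $m_\sigma$ numberings is an alternative of weight $1/m_\sigma$. The term is cut off as the neck becomes short.
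\item Cover each $\Hur$ by finitely many orbifold charts $(U,\Gamma)$. On each chart choose a family $\nu_U$ of $\mathscr S$-valued one-forms on the covers, with compact support in $U$. It is supported away from $\partial S$, the ends, the necks and the nodes, and it vanishes to infinite order on all faces of $\Hur$. Its translates under $\Gamma$ are alternatives of weight $1/|\Gamma|$.

Suppose that long Floer necks cut out of a larger cover a piece which, with the numberings chosen in (T1), belongs to $\Hur$. We then transplant $\nu_U$ to that piece using the gluing coordinates, rescale it, and cut it off as these necks become short.
\end{enumerate}
The cutoff functions equal $1$ when the relevant necks are infinite, and are chosen inductively to agree with those already present on the faces. A \emph{branch} is a choice of one alternative for every term, and its weight is the product of the weights. By construction, the weighted branches on a face with a Floer node are the products of those on the two components, averaged over the numberings if the node is interior. On a disk bubble, $K=0$.

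A \emph{solution} consists of a point of $\Hur$, a branch, and a map $u\colon S\to\hat M$ such that
\begin{equation}\label{eq-floer}
(du-X_K)^{0,1}=0 .
\end{equation}
The map satisfies the boundary conditions given by the labels, is continuous at the bubble nodes, and converges at the ends to rescaled generators of \eqref{eq-CW} or of $V_\Sigma$.

\subsection{Compactness}

\begin{lemma}\label{lemma-C0}
Fix $\Hur$ and the inputs. Then only finitely many outputs occur, and all solutions have uniformly bounded energy and lie in a fixed compact subset of $\hat M$.
\end{lemma}

\begin{proof}
Constants $C,c>0$ depend only on $\Hur$, the data and the inputs. Since $\Hur$ is compact, we can cover each domain by its bubble necks together with overlapping \emph{pieces} of uniformly bounded geometry. The pieces are the components of the thick part, and the unit segments of the ends and Floer necks.

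{\bf Step 1: energy.} Let $e(u)=\frac12|du-X_K|^2\operatorname{vol}$ and $\vartheta=u^*\lambda-K(u)$. Then
\begin{equation}\label{eq-energy}
d\vartheta=e(u)-R(u),
\end{equation}
where $R$ is the curvature of $K$. We have $R=H\pi^*d\alpha+R'$. The first term is nonpositive. The second is supported on boundedly many pieces, and it is bounded because of the decay of functions in $\mathscr S$. The moving boundary conditions contribute a bounded error to Stokes' formula. Thus, for the action $\mathfrak a=-\int\lambda+\int K$ with its usual boundary terms, summed over all sheets,
\[
\textstyle\int e(u)\leq\mathfrak a(\text{output})-\mathfrak a(\text{inputs})+C .
\]
The actions of chords and orbits are bounded above and tend to $-\infty$. This proves the first two claims.

Take $r_0$ large and put $f=\max(r\circ u,r_0)^{1/2}$. At infinity we have $|dr|^2=|\lambda|^2=r$ and $dr(X_H)=0$. Hence $|df|\leq C(|du-X_K|+1)$, and $df$ is bounded in $L^2$ on every piece.

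{\bf Step 2: ends and Floer necks.} Let $\gamma_s$ be the restriction of $u$ to the full preimage of a cross-section. Applying \eqref{eq-energy} to the region between $\gamma_s$ and the inputs gives $\mathfrak a(\gamma_s)\geq-C$. On the other hand, $\partial_tu=X_K(\partial_t)+J\partial_su$, and $\lambda(X_H)=2H$ at infinity. Therefore
\[
\mathfrak a(\gamma_s)\leq-c\int f^4\,dt+C\int f\,|\partial_su|\,dt+C .
\]
Integrate over a unit interval in $s$ and use the energy bound. We find that $f$ is bounded in $L^4$, hence in $W^{1,2}$, on every unit segment.

{\bf Step 3: from $W^{1,2}$ to $L^\infty$.} Suppose that $f$ is bounded in $W^{1,2}$ on a piece. It is then bounded in every $L^p$ with $p<\infty$. Where $r\circ u>r_0$, equation \eqref{eq-floer} and the contact type condition give
\[
\vartheta=-d(r\circ u)\circ j+G,\qquad G=\lambda(X_K)+dr(X_K)\circ j-K(u),\qquad |G|\leq Cf^4 ,
\]
and $\vartheta$ vanishes on $T\partial S$. By \eqref{eq-energy} we have $d\vartheta\geq-C\operatorname{vol}$. So every compactly supported $\eta\geq0$ with support in $\{r\circ u>r_0\}$, not necessarily vanishing on $\partial S$, satisfies
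\[
\int\langle\nabla\eta,\nabla(r\circ u)\rangle\leq-\int d\eta\wedge G+C\int\eta .
\]
Choose a convex function $\varphi$ which vanishes on $(-\infty,r_0+1]$ and has slope one at infinity. For an arbitrary test function $\eta\ge0$, apply the inequality to $\eta\,\varphi'(r\circ u)$. The term involving $\varphi''G$ is bounded by $\eta\,\varphi''|\nabla(r\circ u)|^2+C\eta$, and the first summand here also appears on the left. Hence $v=\varphi(r\circ u)$ is a weak subsolution of
\[
-\nabla^2v\leq\operatorname{div}g+C,\qquad|g|\leq Cf^4,
\]
with the natural boundary condition. Reflect across the boundary. Since $v$ and $g$ are bounded in every $L^p$ with $p<\infty$, the local estimate for subsolutions \cite[Theorem 8.17]{GT01} bounds $v$ on a slightly smaller piece.

{\bf Step 4: propagation.} The Poincar\'e inequality carries a $W^{1,2}$ bound from one piece to any overlapping piece. It remains to cross a bubble neck. By \ref{FD3}, on the neck $u$ is holomorphic with bounded area, for a metric of bounded geometry in which $\sqrt r$ is comparable to the distance from a point. Suppose that $f\leq C$ at one end of the neck. The bound on $df$ gives a cross-section near the other end on which $f$ has bounded oscillation. If $f\geq C+D$ on that cross-section, the monotonicity lemma shows that the area is at least $cD-C$. So $f$ is bounded on the cross-section, and hence in $W^{1,2}$ on the next piece. Monotonicity then bounds $f$ on the neck itself.

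Every connected component of $S$ contains an end, so boundedly many such steps reach every piece.
\end{proof}

\begin{lemma}\label{lemma-disk}
No sequence of solutions with fixed inputs has domains converging to a cover with a disk bubble.
\end{lemma}

\begin{proof}
Suppose there is such a sequence. By Lemma \ref{lemma-C0} and exactness, a subsequence converges with no additional sphere or disk components. The members of an object are disjoint. So a boundary bubble neck whose two sides have different labels has energy bounded below by a multiple of its length. Hence the labels agree at each boundary bubble node.

Over the disk bubble the limit is now a compact nodal holomorphic curve, and each boundary circle of each component lies on one exact Lagrangian. It is therefore locally constant. The bubble contains a branch point, so some connected component of its preimage has degree at least two. That component meets two distinct members of an object, which is impossible.
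\end{proof}

\subsection{Transversality and orientation lines}\label{section-orient}

\begin{lemma}\label{lemma-transversality}
For generic terms $\nu_U$, all solutions are regular in their strata. Solutions on smooth covers, with inputs $\bm x_i$ and output $\bm y$, form spaces of dimension
\[
|\bm y|-\sum|\bm x_i|+(2-n)b+\begin{cases}d-2&\text{in type (O)},\\ d-1-\kappa n&\text{in type (OC)},\\ -1&\text{in type (C)}.\end{cases}
\]
On any other stratum the dimension drops by the codimension of the stratum.
\end{lemma}

\begin{proof}
We argue by induction. On faces with a Floer node regularity is inherited, and faces with a disk bubble carry no solutions. At any other point, some $\nu_U$ can be varied freely on an open subset of each irreducible component of $S$, including the ghost components. An element of the cokernel of the universal linearized operator vanishes on these open sets, hence everywhere by unique continuation. Now apply the Sard--Smale theorem to each branch and each stratum.

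By Riemann--Roch and Riemann--Hurwitz, the index on a fixed domain is $|\bm y|-\sum|\bm x_i|-nb$, with an additional $-\kappa n$ in type (OC). It is unchanged when the domain acquires interior nodes. Adding the dimension of the stratum gives the result.
\end{proof}

We obtain orientations by pushing forward to the base. Let $D_u$ be the linearized operator of a solution on a smooth cover. Deform it to be complex linear near the ramification points; the space of such deformations is contractible. The direct image $\pi_*u^*T\hat M$ is then a bundle of rank $\kappa n$ on $B$, with a Cauchy--Riemann operator that has the same kernel and cokernel as $D_u$. Over an arc labeled $\bm L$ its boundary condition is $TL_1\oplus\dots\oplus TL_\kappa$, which is oriented and spin.

The usual orientation theory on a disk or cylinder applies to this operator \cite[Chapter 8]{FOOO09}, \cite[Section 11]{Se08}, \cite[Appendix C]{Ab10}. It assigns a $\Z/2$-graded line to every end, and orients $\det D_u$ relative to these lines, compatibly with gluing. We give the positions of the branch points their complex orientation. All signs are then those of the one-particle theory, with parities in place of degrees.

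At an interior end, the line is the tensor product of the usual orientation lines of the orbits. At a boundary end with permutation $\rho$, it is the tensor product of the usual lines of the chords with one further line $\ell_\rho$. The latter compares the product orientation and spin structure with the permuted ones. Composition gives associative isomorphisms $\ell_{\rho'}\otimes\ell_\rho\cong\ell_{\rho'\rho}$. A similar extension of $\Sk$ occurs in grid homology \cite{Gal08}.

For an unbranched cover, our orientation is the product of the one-particle orientations of the components, up to these isomorphisms and a fixed trivialization of $\ell_\sigma$ at an interior output. Indeed, both rules are invariant under deformation, are compatible with gluing, and change in the same way when a spin structure is changed.

\subsection{The differential and the open-closed map}

We count rigid solutions with their signs and the weights of their branches, and divide by $b!$. If the output is interior with monodromy $\sigma$, we divide further by $m_\sigma$. The three types of base give operations $\mu^d_b$, $\OC_b$ and $d_b$. In the unstable cases we use the differentials of \eqref{eq-CW} and of $V_\Sigma$. Put
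\[
\mu^d=\sum_{b\geq0}\hbar^b\mu^d_b,\qquad\OC=\sum_{b\geq0}\hbar^b\OC_b,\qquad d=\sum_{b\geq0}\hbar^bd_b .
\]

\begin{proposition}\label{prop-structure}
The operations $\mu^d$ define an $A_\infty$-category $\W_\kappa(M)$, without curvature, with morphism spaces $CW^*(\bm L,\bm L')\hh$. The pair $SC^*_{\kappa,\Sigma}(M)=(V_\Sigma\hh,d)$ is a complex. Let $\W^0$ be the reduction of $\W_\kappa(M)$ modulo $\hbar$, and give $CC_*(\W_\kappa(M))=CC_*(\W^0)\hh$ the Hochschild differential of $\mu^d$. Then
\[
\OC\colon CC_{*-\kappa n}(\W_\kappa(M))\to SC^*_{\kappa,\Sigma}(M)
\]
is a chain map.
\end{proposition}

\begin{proof}
By Lemmas \ref{lemma-C0}--\ref{lemma-transversality}, the counts are finite, and moduli spaces of dimension at most one stay away from all bubbles. A one-dimensional moduli space therefore compactifies to an oriented weighted branched one-manifold. Its weighted boundary count vanishes \cite{CMS03}.

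There are two kinds of boundary points. In the first, a single strip or cylinder breaks off at an end; these give the terms containing $\mu^1_0$ or $d_0$. In the second, the base acquires one Floer node, with $b_1$ and $b_2$ branch points on its two sides. A given pair of solutions occurs on $\binom b{b_1}$ faces, and $\binom b{b_1}/b!=1/(b_1!\,b_2!)$. If the node is interior, each numbering occurs with weight $1/m_\sigma$ by (T1). This is exactly the factor attached to the output of the level on the input side of the node. The boundary counts are thus the coefficients of $\hbar^b$ in the three asserted identities.
\end{proof}

We write $SH^*_{\kappa,\Sigma}(M)$ and $HH_*(\W_\kappa(M))$ for the cohomology groups.

\begin{remark}\label{rmk-conventions}
The generators, the Hurwitz spaces and the weights $1/m_\sigma$ of the closed theory follow \cite{KY23}. We have made three choices of our own. We divide by $b!$, so that each geometric curve is counted once. For odd $n$ we take signs from the parity. Finally, the terms (T2) take the place of the Kuranishi replacements of \cite{CHT20,KY23}, and they make it unnecessary to require that orbits be disjoint.

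For $n=2$ one can also define counts by discarding ghost components, as is done in \cite{HTY22}. We do not compare the two counts. This has no bearing on Theorem \ref{thm-A}, whose proof uses nothing about the terms with $b>0$ except the $A_\infty$-relations.
\end{remark}

\section{The unbranched complex}\label{section-unbranched}

The category $\W^0$ counts $\kappa$ disks which share one conformal structure, so its higher products are not tensor products of those of $\A$. We compare the two categories using bimodules, a method taken from the K\"unneth theorems of \cite{Ga13,GPS24}. All covers in this section are unbranched.

\subsection{Disks with white and colored arcs}

Consider a disk whose boundary is divided by \emph{distinguished} punctures into arcs, each of which is \emph{white} ($\circ$) or \emph{colored} ($\bullet$).
\begin{itemize}
\item A white arc is labeled by objects of $\W^0$. A marked point on it is an input on all sheets, and takes a morphism of $\W^0$.
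\item Over a colored arc the sheets are numbered, and the labels are arbitrary tuples $\bm Y\in\mathbb L^\kappa$. A marked point on it has a color $i\in\{1,\dots,\kappa\}$. It is an input on the $i$-th sheet only, and takes a morphism of $\A$. Points of different colors may pass through each other.
\item A distinguished puncture carries a generator of the complex \eqref{eq-CW}, which makes sense for arbitrary tuples.
\end{itemize}

We compactify the configuration spaces as follows. Colliding white points bubble off a disk with the data of $\W^0$. Colliding points of one color bubble off a disk on their own sheet, with the data of $\A$. Points which approach a distinguished puncture break off a strip on all sheets simultaneously. The results are manifolds with corners.

Each configuration determines a finite collection of one-particle domains. We choose generic consistent Floer data on them by induction, and Lemma \ref{lemma-C0} applies to each domain separately. If all arcs are white we use the data of Section \ref{section-data}. If all arcs are colored we use a product of one-particle data, so that each sheet sees only its own marked points.

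Let $\mathsf B^\circ$ be the bar coalgebra of $\W^0$, and let $\mathsf B^\bullet$ be the tensor product of $\kappa$ copies of the bar coalgebra of $\A$. Counting strips defines four bimodules
\[
\E^{\circ\circ},\qquad\E^{\circ\bullet},\qquad\E^{\bullet\circ},\qquad\E^{\bullet\bullet},
\]
all with underlying complex \eqref{eq-CW}. Their structure maps take inputs from $\mathsf B^\circ$ on a white side and from $\mathsf B^\bullet$ on a colored side. The bimodule equations hold because bubbling gives the differentials of these coalgebras, and strip breaking gives their coproducts.

The first bimodule is the diagonal bimodule of $\W^0$. The last is the direct sum over $\rho$ of tensor products of diagonal bimodules of $\A$, twisted by $\ell_\rho$. Indeed, with product data the sheets can be translated independently, so a rigid configuration has only one nontrivial sheet. We also need the bimodule $\widetilde\E^{\circ\circ}$, defined like $\E^{\circ\circ}$ except that the $\kappa$ chords of a generator are numbered. The structure maps carry the numbering along the sheets.

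Next consider disks with three distinguished punctures in fixed positions, two inputs and one output. Let the arc between the inputs be of one kind and the other two arcs of the other kind. Counting them gives bimodule maps
\[
\Phi^\circ\colon\E^{\circ\bullet}\otimes\mathsf B^\bullet\otimes\E^{\bullet\circ}\to\widetilde\E^{\circ\circ},\qquad
\Phi^\bullet\colon\E^{\bullet\circ}\otimes\mathsf B^\circ\otimes\E^{\circ\bullet}\to\E^{\bullet\bullet}.
\]
The output of $\Phi^\circ$ is numbered by the colors on the middle arc.

Any of these operations with exactly two inputs is defined by a single configuration. We therefore have the following.
\begin{enumerate}
\item[($*$)] On cohomology, each such operation is the sheetwise product in $H\A$, tensored with the product of the lines $\ell_\rho$.
\end{enumerate}
In particular, $\W^0$ is cohomologically unital.

\begin{proposition}\label{prop-gen0}
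Every object of $\W^0$ is isomorphic to a twisted complex on $\mathbb G$.
\end{proposition}

\begin{proof}
Let $\bm X$ be an object. By ($*$) and the Yoneda lemma, the tensor product of the units in $H\E^{\bullet\circ}(\bm X,\bm X)$ gives a quasi-isomorphism from the Yoneda module of $\bm X$ to $\E^{\bullet\circ}(\bm X,-)$.

If all entries of $\bm Y\in\mathbb L^\kappa$ other than $Y_i$ are fixed, then $Y_i\mapsto\E^{\bullet\circ}(\bm Y,-)$ is an $A_\infty$-functor from $\A^{\mathrm{op}}$ to $\W^0$-modules. By Theorem \ref{thm-one}(1), its values lie in the triangulated subcategory generated by its values on $\mathbb G_i$. Apply this for $i=1,\dots,\kappa$ in turn. We find that $\E^{\bullet\circ}(\bm X,-)$ lies in the triangulated subcategory generated by the modules $\E^{\bullet\circ}(\bm G,-)$ with $\bm G\in\mathbb G$. These are Yoneda modules, since the tuples $\bm G$ are disjoint.
\end{proof}

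\begin{lemma}\label{lemma-morita}
The maps $\Phi^\circ$ and $\Phi^\bullet$ are quasi-isomorphisms.
\end{lemma}

\begin{proof}
Filter the source of $\Phi^\circ$ by the number of colored points. By ($*$), the first page of the spectral sequence is the $\kappa$-fold bar complex which computes $\operatorname{Tor}$ over $(H\A)^{\otimes\kappa}$. The module $H\E^{\circ\bullet}(\bm X,-)$ is a direct sum of representable modules, one for each reordering of $\bm X$. The second page is therefore concentrated in length zero, where it is the sum over these reorderings of the spaces $H\E^{\bullet\circ}(\bm X,\bm X')$. By ($*$), this sum maps isomorphically onto $H\widetilde\E^{\circ\circ}(\bm X,\bm X')$.

The same argument, filtering by the number of white points, applies to $\Phi^\bullet$ at $(\bm Y,\bm Y')$ whenever $\bm Y$ is disjoint, because $H\E^{\bullet\circ}(\bm Y,-)$ is then representable. In particular, the cone of $\Phi^\bullet$ is acyclic for $\bm Y\in\mathbb G$. This cone is an $\A$-module in each variable $Y_i$, so Theorem \ref{thm-one}(1) shows that it is acyclic for all $\bm Y$.
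\end{proof}

\subsection{The numbered open-closed map}

A generator of the Hochschild complex of $\W^0$ with coefficients in $\widetilde\E^{\circ\circ}$ is a cyclic word whose strands are numbered at the last input. It has a monodromy $\sigma\in\Sk$, which the differential preserves. Let $\widetilde{CC}$ be the summand with $\sigma\in\Sigma$. Counting unbranched covers of type (OC), with the output numbered as prescribed by the word, gives a chain map
\[
\widetilde\OC\colon\widetilde{CC}\to(V_\Sigma,d_0).
\]

\begin{proposition}\label{prop-oc0}
The map $\widetilde\OC$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Let $Z$ be the cyclic tensor product $\E^{\circ\bullet}\otimes\mathsf B^\bullet\otimes\E^{\bullet\circ}\otimes\mathsf B^\circ$, and let $Y$ be the cyclic tensor product $\E^{\bullet\bullet}\otimes\mathsf B^\bullet$. In both we keep only the summands with monodromy in $\Sigma$. The bimodule maps induce chain maps
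\[
\widetilde{CC}\xleftarrow{\ \Phi^\circ\ }Z\xrightarrow{\ \Phi^\bullet\ }Y .
\]
Filtering by the number of white points in the first case and of colored points in the second, Lemma \ref{lemma-morita} shows that both are quasi-isomorphisms.

Let $\OC^\bullet\colon Y\to V_\Sigma$ count covers of the unit disk with output at $0$, one distinguished input at $-1$, and colored boundary. The output is numbered by the colors at the point $1$. Consider also the family of such disks in which the arc $\{|\arg z|<\theta\}$ is colored and its complement is white, for $\theta\in(0,\pi)$. The endpoints of the arc are distinguished inputs. As $\theta\to0$, the colored arc bubbles off a disk of the kind defining $\Phi^\circ$. As $\theta\to\pi$, the white arc bubbles off a disk of the kind defining $\Phi^\bullet$. All other boundary strata give the differentials of $Z$ and $V_\Sigma$. Hence this family defines a chain homotopy
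\[
\widetilde\OC\circ\Phi^\circ\simeq\OC^\bullet\circ\Phi^\bullet .
\]

It remains to show that $\OC^\bullet$ is a quasi-isomorphism. Let $CC^{(k)}$ be the cyclic bar tensor product of $k$ copies of the diagonal bimodule of $\A$. Then
\[
Y=\bigoplus_{\sigma\in\Sigma}\ell_\sigma\otimes\bigotimes_{\text{cycles }c\text{ of }\sigma}CC^{(|c|)} .
\]
The component of the cover belonging to a cycle $c$ of length $k$ is a disk with an interior output, $k$ distinguished inputs in fixed positions, and further inputs moving between them. Since we use product data, $\OC^\bullet$ is the tensor product of the resulting one-particle maps $\OC^{(k)}\colon CC^{(k)}\to CF^*(c)$.

Slide one distinguished input along the boundary until it meets the next. This gives a homotopy from $\OC^{(k)}$ to the composite of $\OC^{(k-1)}$, with the same target, and the map $CC^{(k)}\to CC^{(k-1)}$ induced by the collapse $\A\otimes_\A\A\to\A$. The case $k=2$ of this argument is in \cite{Ga13}. The collapse is a quasi-isomorphism since $\A$ is cohomologically unital. Finally, $\OC^{(1)}$ is the usual open-closed map, up to rescaling, continuation and a rotation of the marker. It is a quasi-isomorphism by Theorem \ref{thm-one}(2).
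\end{proof}

\subsection{The symmetrizer}

Consider unbranched covers of the cylinder, now without dividing by translation, whose two ends are numbered independently. Choose generic data $K=H\,dt+K'$ on them which are standard on the ends. Counting rigid solutions with the factor $1/m_\sigma$ gives a chain map $e\colon(V_\Sigma,d_0)\to(V_\Sigma,d_0)$.

\begin{lemma}\label{lemma-e}
On cohomology, $e$ is a projector with kernel $\N_\Sigma$, and $\OC_0$ maps $HH_*(\W^0)$ isomorphically onto its image. In particular, $\pr\circ\OC_0\colon HH_{*-\kappa n}(\W^0)\to\Fock_\kappa$ is an isomorphism.
\end{lemma}

\begin{proof}
The map $e$ is the average, over all admissible renumberings, of tensor products of continuation maps. A continuation cylinder may have misaligned markers, but moving one of them gives a homotopy to the aligned case. So on cohomology each renumbering permutes the factors $SH^*(M)$ with Koszul signs. The average is a projector, and its kernel is the kernel of the map to the coinvariants, which is \eqref{eq-pr}.

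Let $\operatorname{av}\colon CC_*(\W^0)\to\widetilde{CC}$ average over the admissible numberings of a word, and let $\operatorname{fg}$ forget the numbering. Then $\operatorname{fg}\circ\operatorname{av}=\operatorname{id}$ and $\OC_0=\widetilde\OC\circ\operatorname{av}$. By Proposition \ref{prop-oc0}, $\OC_0$ is injective on cohomology. After gluing, the maps $e\circ\widetilde\OC$ and $\OC_0\circ\operatorname{fg}$ count the same numbered domains with the same weights, and differ only in the Floer data. They are therefore homotopic. Since $\widetilde\OC$ and $\operatorname{fg}$ are onto on cohomology, $e$ and $\OC_0$ have the same image.
\end{proof}

\section{Generation by tuples of cocores}\label{section-generation}

In this section $\hom$ denotes morphisms in $\W_\kappa(M)$ or its twisted complexes, and $\hom_0$ denotes their reduction modulo $\hbar$. The arguments are algebraic. They combine the obstruction theory for bounding cochains \cite{FOOO09} with a derived form of Nakayama's lemma.

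\subsection{Twisted complexes}

\begin{definition}
An \emph{$\hbar$-adic twisted complex} is a finite direct sum $E$ of shifts of objects, together with an odd element $\delta\in\hom^1(E,E)$, such that $\delta$ is strictly triangular modulo $\hbar$ and
\[
\mathfrak m(\delta):=\sum_{d\geq1}\mu^d(\delta,\dots,\delta)=0 .
\]
\end{definition}

The sum converges, since a composable string of copies of $\delta$ that is nonzero modulo $\hbar^j$ has bounded length. For the same reason these objects form an $A_\infty$-category.

\begin{lemma}\label{lemma-unit}
This category is cohomologically unital, and a closed morphism which is invertible modulo $\hbar$ is invertible.
\end{lemma}

\begin{proof}
If left and right composition with an endomorphism $\epsilon$ are bijective, then the solution of $\epsilon x=\epsilon$ is an identity morphism. We use this remark twice.

Let $A_j=\hom(X,X)/\hbar^j$, and suppose that $H(A_j)$ has a unit $\epsilon_j$. This is true for $j=1$. The connecting map $\partial\colon H(A_j)\to H(A_1)$ is a derivation, so $\partial\epsilon_j=\partial(\epsilon_j^2)=2\partial\epsilon_j$ and $\partial\epsilon_j=0$. Thus $\epsilon_j$ lifts to $H(A_{j+1})$. Multiplication by a lift is bijective by the five lemma, so $H(A_{j+1})$ has a unit, and it reduces to $\epsilon_j$.

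Compatible representatives of the $\epsilon_j$ converge to a cocycle. By Lemma \ref{lemma-complete}, composition with this cocycle is bijective on cohomology, so $X$ has an identity. The second claim follows from Lemma \ref{lemma-complete} and the Yoneda lemma.
\end{proof}

\begin{theorem}\label{thm-adic}
Every object $X$ of $\W_\kappa(M)$ is isomorphic to an $\hbar$-adic twisted complex on $\mathbb G$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop-gen0} there is a twisted complex $T_0=(E,\delta_0)$ on $\mathbb G$ in $\W^0$, and a closed isomorphism $f_0\colon T_0\to X$. Its cone $K_0=(E[1]\oplus X,\beta_0)$ is a zero object, and $\beta_0$ lies in $\hom_0(E[1],E[1]\oplus X)$. We look for a lift $\beta\in\hom^1(E[1],E[1]\oplus X)$ of $\beta_0$ with $\mathfrak m(\beta)=0$.

Suppose that $\mathfrak m(\beta)\equiv\hbar^jo$ modulo $\hbar^{j+1}$, where $j\geq1$. There is no curvature, so $o$ has no component starting at $X$. The $A_\infty$-relations give $\sum\mu(\beta,\dots,\mathfrak m(\beta),\dots,\beta)=0$, so $o$ is a cocycle in $\hom_0(T_0[1],K_0)$. This complex is acyclic. Subtracting from $\beta$ the product of $\hbar^j$ with a primitive of $o$ makes $\mathfrak m(\beta)$ vanish modulo $\hbar^{j+1}$.

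In the limit, the two components of $\beta$ give an $\hbar$-adic twisted complex $(E,\delta)$ and a closed morphism $(E,\delta)\to X$ lifting $f_0$. It is invertible by Lemma \ref{lemma-unit}.
\end{proof}

\subsection{Split-generation}

\begin{theorem}\label{thm-split}
Suppose that the wrapped Floer cohomology between any two cocores vanishes in positive degrees. Then every object $X$ of $\W_\kappa(M)$ is a direct summand of an ordinary twisted complex on $\mathbb G$. In particular, if $Q$ is closed, connected and oriented, of dimension at least two, then any $\kappa$-tuple of disjoint fibers split-generates $\W_\kappa(T^*Q)$.
\end{theorem}

\begin{proof}
Let $G$ be the direct sum of the objects in $\mathbb G$, and put $A_0=\hom_0(G,G)$. By \eqref{eq-CW}, $H^i(A_0)=0$ for $i>0$.

Let $X'$ be an ordinary twisted complex over $\W_\kappa(M)$. By Proposition \ref{prop-gen0}, the $A_0$-module $\hom_0(G,X')$ is perfect. Its cohomology is therefore bounded above. Let $t(X')$ be the top degree, or $-\infty$ if the cohomology vanishes. Since $A_0$ has no cohomology in positive degrees, the top cohomology group of a perfect module is finitely generated over $H^0(A_0)$.

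Suppose $t=t(X')$ is finite, and choose homogeneous generators of this group. By Lemma \ref{lemma-complete} they lift to cocycles in $\hom(G,X')$. These define a closed morphism to $X'$ from a finite sum of shifts of $G$. Let $X''$ be its cone. Modulo $\hbar$, the morphism induces a surjection in degree $t$, and its source contributes nothing in higher degrees. The long exact sequence gives $t(X'')<t$.

Starting from $X$, we obtain morphisms $X=X_0\to X_1\to X_2\to\cdots$ with $t(X_j)\to-\infty$. The cone of each composite $X\to X_j$ is isomorphic to an ordinary twisted complex on $\mathbb G$. By Proposition \ref{prop-gen0}, modulo $\hbar$ the object $X$ is built from finitely many shifts of summands of $G$. So there is a constant $c$, independent of $j$, such that
\[
H^i\hom_0(X,X_j)=0\qquad\text{for }i>t(X_j)+c .
\]
For large $j$ this holds for all $i\geq0$, and Lemma \ref{lemma-complete} gives $H^0\hom(X,X_j)=0$. The morphism $X\to X_j$ then vanishes, so $X$ is a direct summand of a shift of its cone.

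For $T^*Q$, the set $\mathbb G$ consists of the given tuple of fibers. With the standard gradings, the wrapped Floer cohomology between fibers is computed by a complex of geodesics graded by minus the Morse index \cite{AS06}. The hypothesis therefore holds.
\end{proof}

\begin{remark}
For cotangent bundles, shifts of parity alone are not needed. If $n$ is odd and $\kappa\geq2$, a transposition of two fibers gives an odd invertible class in $H^0(A_0)$. By Lemmas \ref{lemma-complete} and \ref{lemma-unit} it lifts to an isomorphism of $G$ with its parity shift.
\end{remark}

\section{The isomorphism between Hochschild homology and Heegaard Floer symplectic cohomology}\label{section-iso}

\subsection{Chain map}

We first construct a map which accounts for the part of HFSH missed by $\OC$.

\begin{proposition}\label{prop-Pi}
There is an $\hbar$-linear chain map
\[
\Pi\colon(V_\Sigma\hh,d_0)\to SC^*_{\kappa,\Sigma}(M)
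\]
of degree zero which reduces to $1-e$ modulo $\hbar$.
\end{proposition}

\begin{proof}
Let $\Hur$ be a Hurwitz space of type (C) with $b\geq1$, and consider the parameter space $\Hur\times[0,\infty]$. A point with second coordinate $\tau<\infty$ represents the same cover as its first coordinate. As $\tau\to\infty$ we stretch the input end, and at $\tau=\infty$ an unbranched level breaks off there. We prescribe the data on the faces inductively, as follows.
\begin{itemize}
\item At $\tau=0$ we use the data defining $d_b$.
\item At $\tau=\infty$ we use the data defining $d_b$ on the branched level and the data defining $e$ on the new level. The numberings of the new neck are averaged as in (T1).
\item On a face of $\Hur$ with a Floer node, let the output level have $b'$ branch points and the input level have $b''$. On the first we use the data defining $d_{b'}$. On the second we use the data already chosen for $b''$ branch points, with the same parameter $\tau$.
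\end{itemize}
These prescriptions agree on the corners. We extend them as in Section \ref{section-data}, adding generic terms (T2). The proofs of Lemmas \ref{lemma-C0} and \ref{lemma-transversality} apply unchanged.

Orient the interior by identifying it with the space of covers not taken modulo translation, with its complex orientation; increasing $\tau$ moves the branch points towards the output. Let $P_b$ count rigid solutions with the factor $1/(b!\,m_\sigma)$, and put $P_0=e$. The faces $\tau=\infty$ and $\tau=0$ have opposite boundary orientations, and contribute $d_be$ and $-d_b$. The other boundary points contribute as they do for a continuation map. Thus, for $b\geq1$,
\[
\sum_{b'+b''=b}d_{b'}P_{b''}-P_bd_0-d_b=0 .
\]
Together with $d_0e=ed_0$, this says that $\Pi=1-\sum_{b\geq0}\hbar^bP_b$ satisfies $d\,\Pi=\Pi\,d_0$.
\end{proof}

\subsection{The isomorphism}

Choose a homogeneous linear lift of $\N_\Sigma\subset H(V_\Sigma,d_0)$ to cocycles, and regard $\N_\Sigma\hh$ as a complex with zero differential.

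\begin{theorem}\label{thm-iso}
The map
\[
\OC\oplus\Pi\colon CC_{*-\kappa n}(\W_\kappa(M))\oplus\N_\Sigma\hh\longrightarrow SC^*_{\kappa,\Sigma}(M)
\]
is a quasi-isomorphism.
\end{theorem}

\begin{proof}
It is a chain map by Propositions \ref{prop-structure} and \ref{prop-Pi}. Reduce modulo $\hbar$ and pass to cohomology. By Lemma \ref{lemma-e}, the first summand maps isomorphically onto the image of the projector $e$. On the second summand, which is the kernel of $e$, the map is $1-e$, hence the identity. The reduction is therefore a quasi-isomorphism, and Lemma \ref{lemma-complete} completes the proof.
\end{proof}

\begin{corollary}\label{cor-versions}
\leavevmode
\begin{enumerate}
\item Let $\Sigma$ contain one element of each conjugacy class. Then
\[
SH^*_{\kappa,\Sk}(M)\cong SH^*_{\kappa,\Sigma}(M)\oplus\Big(\bigoplus_{\sigma\notin\Sigma}\ \bigotimes_{\text{cycles }c\text{ of }\sigma}SH^{*-(|c|-1)n}(M)\Big)\hh .
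\]
\item In Theorem \ref{thm-iso}, one may replace $\W_\kappa(M)$ by its full subcategory on $\mathbb G$. For $T^*Q$, this is the endomorphism algebra of one tuple of fibers.
\end{enumerate}
\end{corollary}

\begin{proof}
The category $\W_\kappa(M)$ does not depend on $\Sigma$, so (1) follows by comparing the kernels of \eqref{eq-pr}. For (2), the inclusion of Hochschild complexes is a quasi-isomorphism modulo $\hbar$, by Proposition \ref{prop-gen0} and Morita invariance. Now apply Lemma \ref{lemma-complete}.
\end{proof}

\subsection{The first differential}

Symplectic cohomology has a unital product, a coproduct $a\mapsto\sum a'\otimes a''$ of degree $2n$, and a BV operator $\Delta$ \cite{Ri13,Ab15}. The first two are defined by pairs of pants, and the third by the loop of cylinders in which one marker makes a full turn. Let $\Delta_\kappa$ be the odd derivation of $\Fock_\kappa$ given by
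\[
\Delta_\kappa\,\p_k(a)=\tfrac1k\,\p_k(\Delta a).
\]
The \emph{cut-and-join operator} $\mathsf C$ acts on a monomial as the sum, with Koszul signs, of the following replacements over all unordered pairs of factors and all single factors:
\[
\p_k(a)\,\p_l(\tilde a)\longmapsto kl\,\p_{k+l}(a\tilde a),\qquad
\p_m(a)\longmapsto\frac m2\sum_{k+l=m}\sum\p_k(a')\,\p_l(a'').
\]
The relation $d^2=0$ shows that $d_1$ acts on $H(V_\Sigma,d_0)$. Similarly, the term of order $\hbar$ in the Hochschild differential acts on $HH_*(\W^0)$, which we identify with $\Fock_\kappa$ by Lemma \ref{lemma-e}. We call the latter operator $D_1$.

\begin{theorem}\label{thm-d1}
Up to an overall sign fixed by the orientation conventions,
\[
\pr\circ d_1=(\Delta_\kappa\mathsf C-\mathsf C\Delta_\kappa)\circ\pr\qquad\text{and}\qquad D_1=\Delta_\kappa\mathsf C-\mathsf C\Delta_\kappa .
\]
\end{theorem}

\begin{proof}
For $b=1$, the moduli space of bases is the circle of positions $t$ of the branch point. Fix a numbered input with monodromy $\sigma$. Over a point of the circle, a cover with unnumbered output is determined by a transposition $\tau\in\Sk$. It consists of one pair of pants and some cylinders. The pair of pants joins two cycles of $\sigma$ if $\tau$ exchanges elements of different cycles, and otherwise it cuts one cycle in two. All admissible numberings of the output give the same result after applying $\pr$, and their number cancels the normalizing factor in $d_1$.

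Let $\mathsf C_\tau$ be the operation defined by this one cover. There are $kl$ transpositions which join two given cycles of lengths $k$ and $l$. The number which cut a given $m$-cycle into lengths $\{k,l\}$ is $m$ if $k\neq l$, and $m/2$ if $k=l$. Hence $\sum_\tau\mathsf C_\tau=\mathsf C$.

Now let the branch point go $N$ times around the circle, where $N$ is divisible by all integers up to $\kappa$. Rotating the base back, we may keep the cover fixed and move the markers instead. The marker at an end of multiplicity $k$ then makes $N/k$ full turns, all in the same direction in the coordinate $t$. On cohomology, the operation defined by a loop of surfaces with markers depends only on its homology class, and it is additive. One turn of a marker composes the operation with $\Delta$ at that end. Inputs and outputs contribute with opposite signs, since turning both markers of a cylinder gives a constant loop. So our loop defines the operation
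\[
\pm N(\Delta_\kappa\mathsf C_\tau-\mathsf C_\tau\Delta_\kappa).
\]
As $\tau$ varies, these loops cover the Hurwitz space $N$ times. Summing and dividing by $N$ proves the first formula. The second follows because $\OC$ is a chain map, so that $\OC_0$ intertwines $D_1$ with $d_1$ on cohomology.
\end{proof}

\begin{corollary}\label{cor-torsion}
Let $\kappa\geq2$, and suppose that $\Delta\neq0$ on $SH^*(M)$. Then $HH_*(\W_\kappa(M))$ and $SH^*_{\kappa,\Sigma}(M)$ have nonzero $\hbar$-torsion, and $\W_\kappa(M)$ is not quasi-equivalent over $\Q[\hbar]$ to the trivial deformation of $\W^0$.

The hypothesis holds for $T^*Q$ if $Q$ is closed and spin and its rational Hurewicz map is nonzero in some positive degree. In particular, it holds if $Q$ is closed, spin, and either simply connected or has $b_1(Q)>0$.
\end{corollary}

\begin{proof}
Choose $a$ with $\Delta a\neq0$. Since $\Delta1=0$, Theorem \ref{thm-d1} gives
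\[
D_1\big(\p_1(a)\,\p_1(1)^{\kappa-1}\big)=\pm\frac{\kappa-1}2\,\p_2(\Delta a)\,\p_1(1)^{\kappa-2}\neq0 .
\]
Lift the class on the left to a Hochschild chain. Its differential is $\hbar y$, where $y$ is a cocycle whose reduction represents the class on the right. Thus $[y]\neq0$ and $\hbar[y]=0$. By Theorem \ref{thm-iso} the same torsion appears in HFSH. The trivial deformation has Hochschild homology $HH_*(\W^0)\hh$, which has no $\hbar$-torsion.

For spin $Q$, Viterbo's isomorphism identifies $\Delta$ up to sign with the operator given by rotating free loops \cite{Ab15}. A map $S^m\to Q$ determines a cycle of dimension $m-1$ in the based loop space. Rotating this cycle and evaluating at the base point recovers the Hurewicz class of the map, up to sign. If that class is nonzero, then $\Delta\neq0$.
\end{proof}

\begin{thebibliography}{HKTY26}

\bibitem[Ab10]{Ab10} M. Abouzaid, \emph{A geometric criterion for generating the Fukaya category}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{112} (2010).

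\bibitem[Ab11]{Ab11} M. Abouzaid, \emph{A cotangent fibre generates the Fukaya category}, Adv. Math. \textbf{228} (2011).

\bibitem[Ab15]{Ab15} M. Abouzaid, \emph{Symplectic cohomology and Viterbo's theorem}, in Free loop spaces in geometry and topology, Eur. Math. Soc., 2015.

\bibitem[ABL25]{ABL25} R. Anno, V. Baranovsky and T. Logvinenko, \emph{The Hochschild homology of a noncommutative symmetric quotient stack}, arXiv:2512.25039.

\bibitem[ACV03]{ACV03} D. Abramovich, A. Corti and A. Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra \textbf{31} (2003).

\bibitem[AS06]{AS06} A. Abbondandolo and M. Schwarz, \emph{On the Floer homology of cotangent bundles}, Comm. Pure Appl. Math. \textbf{59} (2006).

\bibitem[CDGG24]{CDGG24} B. Chantraine, G. Dimitroglou Rizell, P. Ghiggini and R. Golovko, \emph{Geometric generation of the wrapped Fukaya category of Weinstein manifolds and sectors}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{57} (2024).

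\bibitem[CHT20]{CHT20} V. Colin, K. Honda and Y. Tian, \emph{Applications of higher-dimensional Heegaard Floer homology to contact topology}, arXiv:2006.05701.

\bibitem[CMS03]{CMS03} K. Cieliebak, I. Mundet i Riera and D. Salamon, \emph{Equivariant moduli problems, branched manifolds, and the Euler class}, Topology \textbf{42} (2003).

\bibitem[FHS95]{FHS95} A. Floer, H. Hofer and D. Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. \textbf{80} (1995).

\bibitem[FOOO09]{FOOO09} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, Amer. Math. Soc., 2009.

\bibitem[Ga13]{Ga13} S. Ganatra, \emph{Symplectic cohomology and duality for the wrapped Fukaya category}, arXiv:1304.7312.

\bibitem[Gal08]{Gal08} \'E. Gallais, \emph{Sign refinement for combinatorial link Floer homology}, Algebr. Geom. Topol. \textbf{8} (2008).

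\bibitem[GPS24]{GPS24} S. Ganatra, J. Pardon and V. Shende, \emph{Sectorial descent for wrapped Fukaya categories}, J. Amer. Math. Soc. \textbf{37} (2024).

\bibitem[GT01]{GT01} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem[HKTY25]{HKTY25} K. Honda, R. Krutowski, Y. Tian and T. Yuan, \emph{Morse theory of loop spaces and Hecke algebras}, arXiv:2503.07543.

\bibitem[HKTY26]{HKTY26} K. Honda, R. Krutowski, Y. Tian and T. Yuan, \emph{Obstructions to smoothing orbicurves and orbifold Hecke algebras}, arXiv:2607.11572.

\bibitem[HTY22]{HTY22} K. Honda, Y. Tian and T. Yuan, \emph{Higher-dimensional Heegaard Floer homology and Hecke algebras}, arXiv:2202.05593.

\bibitem[KY23]{KY23} R. Krutowski and T. Yuan, \emph{Heegaard Floer symplectic homology and Viterbo's isomorphism theorem in the context of multiple particles}, arXiv:2311.17031.

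\bibitem[Le99]{Le99} M. Lehn, \emph{Chern classes of tautological sheaves on Hilbert schemes of points on surfaces}, Invent. Math. \textbf{136} (1999).

\bibitem[Li06]{Li06} R. Lipshitz, \emph{A cylindrical reformulation of Heegaard Floer homology}, Geom. Topol. \textbf{10} (2006).

\bibitem[MSS25]{MSS25} C. Y. Mak, S. Seyfaddini and I. Smith, \emph{Orbifold Hamiltonian Floer theory for global quotients}, arXiv:2502.11290.

\bibitem[No25]{No25} V. Nordstr\"om, \emph{A decomposition theorem for the Hochschild homology of symmetric powers of a dg category}, arXiv:2511.03269.

\bibitem[PS26]{PS26} D. Pomerleano and P. Seidel, \emph{The quantum connection and its mod $p$ reduction}, arXiv:2606.28256.

\bibitem[QW01]{QW01} Z. Qin and W. Wang, \emph{Hilbert schemes and symmetric products: a dictionary}, arXiv:math/0112070.

\bibitem[Ri13]{Ri13} A. Ritter, \emph{Topological quantum field theory structure on symplectic cohomology}, J. Topol. \textbf{6} (2013).

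\bibitem[Se08]{Se08} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, Eur. Math. Soc., 2008.

\end{thebibliography}

\end{document}
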